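\documentclass[12pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Sz}{\mathrm{Sz}}
\newcommand{\Ree}{\mathrm{Ree}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\tX}{\tilde{\mathcal{X}}}
\newcommand{\tS}{\tilde{\mathcal{S}}_q}
\newcommand{\tR}{\tilde{\mathcal{R}}_q}

\title{A short proof of the classification of the Galois subcovers of the Skabelund curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Beelen, Landi and Montanucci completed the determination of the Galois subcovers of the Skabelund maximal curves $\tS$ and $\tR$ and of their genera. We give a short proof that treats both curves at once. One application of the Riemann--Hurwitz formula shows that the quotient by the Suzuki or Ree group is a projective line, and that this group acts freely away from the $\F_q$-rational points. This gives the fixed points of every automorphism, and hence a single genus formula for all Galois subcovers. No calculation in coordinates or by computer is needed.
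\end{abstract}

\noindent
AMS: 11G20, 14H25, 14H37

\section{Introduction}

A smooth, projective, absolutely irreducible curve of genus $g$ over $\F_{\ell^2}$ is maximal if it has $\ell^2+1+2g\ell$ rational points, which is as many as the Hasse--Weil bound allows. By a result of Serre \cite{Lach}, maximality is inherited by subcovers defined over $\F_{\ell^2}$. A maximal curve with a large automorphism group therefore has many maximal quotients. These have been studied for the Hermitian curve \cite{GSX}, the Suzuki curve \cite{GKT}, the Ree curve \cite{CO} and the Giulietti--Korchm\'aros curve \cite{FG}.

Let $p\in\{2,3\}$ and $s\ge1$, and put $q_0=p^s$, $q=pq_0^2$ and $m=q-pq_0+1$. The Suzuki curve (for $p=2$) and the Ree curve (for $p=3$) are
$$
\mathcal S_q:\ y^q-y=x^{q_0}(x^q-x),
\qquad
\mathcal R_q:\ \begin{cases} y^q-y=x^{q_0}(x^q-x)\\ z^q-z=x^{2q_0}(x^q-x).\end{cases}
$$
Adding the equation $t^m=x^q-x$ defines covers $\tS$ and $\tR$, which Skabelund \cite{Sk} proved to be maximal over $\F_{q^{2p}}$.

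Giulietti, Montanucci, Quoos and Zini \cite{GMQZ} showed that the automorphism groups of these covers are $\Sz(q)\times C_m$ and $\Ree(q)\times C_m$. They also found the genus of the quotient by most subgroups of the form $K\times C_n$. Beelen, Landi and Montanucci \cite{BLM} determined all other subgroups and the corresponding genera. Their proof starts from the tables of ramification contributions in \cite{GMQZ} and corrects one case for each curve, using explicit lifts of automorphisms and identities between auxiliary functions. The subgroups are found by descending through maximal subgroups of direct products, partly with the help of GAP.

In this paper these results are proved by a shorter route. Write $G$ for the Suzuki or Ree factor of the automorphism group. When one divides by $G$, the $\F_q$-rational points already account for all the ramification that the Riemann--Hurwitz formula permits. The quotient is thus a line, on which $C_m$ has two fixed points, and all ramification data follow (Proposition \ref{prop:fixed}). A subgroup of $G\times C_m$ is described by a homomorphism from a subgroup $K$ of $G$ to a quotient of $C_m$, so for the classification one only has to look at the abelian quotients of $K$. The outcome is Theorems \ref{thm:genus} and \ref{thm:skew}. We use the automorphism groups from \cite{GMQZ} and classical facts about the Suzuki and Ree groups and curves, all stated below. We use no result of \cite{BLM} and none of the ramification or genus computations of \cite{GMQZ}.

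Several of the ideas have earlier sources. Skabelund \cite[Section 2]{Sk} used the Riemann--Hurwitz formula to locate the short orbits on $\mathcal S_q$ and $\mathcal R_q$; we apply the same device to the action of $G$ on the cover. The two short orbits on the cover were found in \cite{GMQZ} by means of maximality. That paper also splits the different of a tame subgroup along these orbits, following \cite{FG}. The rationality of the quotient by $G$ can alternatively be read off from Timpanella's explicit invariants \cite{Tim}, which become $m$-th powers on the cover. Our parametrization of subgroups is Goursat's lemma.

The paper is divided as follows. Section two contains the genus formula and the classification. In section three the formula is evaluated for the families of \cite{BLM}.

\section{Galois subcovers of $\tS$ and $\tR$}

From now on $(\X,\tX,G)$ stands for $(\mathcal S_q,\tS,\Sz(q))$ if $p=2$ and for $(\mathcal R_q,\tR,\Ree(q))$ if $p=3$. We work over $\overline{\F}_q$, which does not affect genera. Put
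\begin{equation}\label{eq:nu}
\nu:=q^p+1=\begin{cases} m(q+2q_0+1) & \text{if } p=2,\\ m(q+3q_0+1)(q+1) & \text{if } p=3.\end{cases}
\end{equation}
The integer $m$ is prime to $2p$. It divides $q^2+1$ if $p=2$ and $q^2-q+1$ if $p=3$. Hence $q$ has order $2p$ modulo every prime factor of $m$, and
\begin{equation}\label{eq:coprime}
m \text{ is prime to } 2p, \text{ to } q+pq_0+1, \text{ and to } q^d-1 \text{ for } 0<d<2p.
\end{equation}
We rely on the following known facts.

\medskip\noindent
\textbf{(F1)} (\cite[Sections 3 and 4]{Sk}, \cite[Theorems 1 and 2]{GMQZ}.) The cover $\tX\to\X$ has a cyclic Galois group $C_m$ of order $m$. It is totally ramified over the $\nu$ points of $\X(\F_q)$ and unramified elsewhere, and $2g(\tX)-2=\nu(q-2)$. One has $\Aut(\tX)=G\times C_m$, where $G$ maps isomorphically onto $\Aut(\X)$ and $|G|=q^p\nu(q-1)$. We write $\Omega$ for the set of $\nu$ points of $\tX$ above $\X(\F_q)$.

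\medskip\noindent
\textbf{(F2)} (\cite{Suz,Ward}.) The group $G$ is transitive on $\X(\F_q)$. The number of points of this set fixed by $\sigma\in G\setminus\{\id\}$ is
$$
f(\sigma)=\begin{cases}
1 & \text{if } p\mid\ord(\sigma),\\
q+1 & \text{if } p=3 \text{ and } \ord(\sigma)=2,\\
2 & \text{if } \ord(\sigma)\mid q-1 \text{ and } \ord(\sigma)>2,\\
0 & \text{otherwise.}
\end{cases}
$$

\medskip\noindent
\textbf{(F3)} (\cite[Section 12.2]{HKT}, \cite{HP,Ward}.) Let $\sigma\in G\setminus\{\id\}$ have $p$-power order, and let $\pi$ be a local parameter of $\X$ at its fixed point $P\in\X(\F_q)$. The jump $b(\sigma):=v_P(\sigma^*\pi/\pi-1)$ is as follows. The last column counts the elements of each type in the stabilizer $G_P$.
$$
\begin{array}{clll}
\hline
p & \text{type of } \sigma & b(\sigma) & \text{number in } G_P\\
\hline
2 & \text{order } 4 & 1 & q^2-q\\
2 & \text{order } 2 & 2q_0+1 & q-1\\
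3 & \text{order } 9 & 1 & q^3-q^2\\
3 & \text{order } 3, \text{ not central} & 3q_0+1 & q^2-q\\
3 & \text{order } 3, \text{ central} & q+3q_0+1 & q-1\\
\hline
\end{array}
$$
Here an element of order $3$ is called central if it lies in the center of a Sylow $3$-subgroup. The cube of an element of order $9$ is central, and no central element commutes with an involution. We put $b(\sigma)=0$ if $\ord(\sigma)$ is not a power of $p$.

\medskip\noindent
\textbf{(F4)} (\cite[Chapter XI, Theorems 3.10 and 13.2]{HB}, \cite[Proposition 4.13]{CO}.) Let $\Sigma_-\subset G$ be any cyclic subgroup of order $m$. Every element of order dividing $m$ has a conjugate in $\Sigma_-$, and every nontrivial element of $\Sigma_-$ has centralizer $\Sigma_-$. The normalizer of $\Sigma_-$ is $N_-=\Sigma_-\rtimes C_{2p}$, where a generator of $C_{2p}$ acts by $\sigma\mapsto\sigma^q$.

An element that conjugates one nontrivial element of $\Sigma_-$ to another normalizes their common centralizer. So the conjugates of $\sigma\in\Sigma_-\setminus\{\id\}$ inside $\Sigma_-$ are the elements $\sigma^{q^d}$ with $0\le d<2p$, and these are distinct by \eqref{eq:coprime}.

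\medskip\noindent
\textbf{(F5)} (\cite{Suz,LN}.) Up to conjugation, every subgroup of $G$ is
\begin{itemize}
\item[(a)] contained in a maximal subgroup of order $q^p(q-1)$ or $2p(q+pq_0+1)$, or ($p=2$) in a dihedral group $B_0$ of order $2(q-1)$, or ($p=3$) in a maximal subgroup of order $q(q^2-1)$ or $6(q+1)$; or
\item[(b)] isomorphic to $\Sz(\hat q)$ with $\hat q\ge8$ ($p=2$), or to $\Ree(\hat q)$ or $\PSL(2,8)$ ($p=3$), where $q$ is a power of $\hat q$; or
\item[(c)] contained in $N_-$; or
\item[(d)] ($p=3$) contained in the normalizer $N_2$ of a Sylow $2$-subgroup.
\end{itemize}
The groups in (b) are nonabelian simple, except for $\Ree(3)\cong\PSL(2,8)\rtimes C_3$. The group $N_2$ has order $168$ and lies in a copy of $\Ree(3)$. It can be identified with the group of maps $v\mapsto\alpha v^{2^i}+\beta$ of $\F_8$, with $\alpha\neq0$. We write $V$ for its group of translations and $H_{56}$ for the subgroup given by $i=0$.

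\medskip
We first describe the subgroups $H$ of $G\times C_m$. Elements are written as $\sigma\lambda$ with $\sigma\in G$ and $\lambda\in C_m$. Let $K$ be the projection of $H$ to $G$, and let $C_n=H\cap C_m$, of order $n$. Then
$$
\chi:K\to C_m/C_n,\qquad \chi(\sigma)=\{\lambda\in C_m : \sigma\lambda\in H\}
$$
is a homomorphism. Conversely, a subgroup $K\subseteq G$, a divisor $n$ of $m$ and a homomorphism $\chi:K\to C_m/C_n$ come from exactly one subgroup, namely
$$
H(K,n,\chi):=\{\sigma\lambda : \sigma\in K,\ \lambda\in\chi(\sigma)\}.
$$
Its order is $n|K|$. It equals $K\times C_n$ if $\chi$ is trivial, and otherwise it is called \emph{skew}, as in \cite{BLM}. We denote by $f(K)$ and $b(K)$ the sums of $f(\sigma)$ and $b(\sigma)$ over $K\setminus\{\id\}$. By (F2) and (F3), they depend only on the number of elements of each type in $K$.

Let $g_H$ be the genus of $\tX/H$. For an automorphism $\omega\ne\id$ and a point $Q$ of $\tX$ with local parameter $u$, put $\iota_Q(\omega)=1+v_Q(\omega^*u/u-1)$ if $\omega$ fixes $Q$, and $\iota_Q(\omega)=0$ otherwise. At a fixed point, $\iota_Q(\omega)>1$ exactly when $\ord(\omega)$ is a power of $p$. The formulas of Riemann--Hurwitz and Hilbert \cite[Theorems 3.4.13 and 3.8.7]{Sti} give
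\begin{equation}\label{eq:RH}
\nu(q-2)=|H|(2g_H-2)+\sum_{Q\in\tX}\ \sum_{\omega\in H\setminus\{\id\}}\iota_Q(\omega).
\end{equation}

\begin{lemma}\label{lem:omega}
For $H=H(K,n,\chi)$, the points of $\Omega$ contribute
$$(n-1)\nu+nf(K)+m\,b(K)$$
to the sum in \eqref{eq:RH}.
\end{lemma}

\begin{proof}
The group $C_m$ fixes $\Omega$ pointwise, and each element of $K$ has $n$ preimages in $H$. So there are $(n-1)\nu+nf(K)$ nonzero terms with $Q\in\Omega$. Only elements of $p$-power order give terms larger than $1$. These elements are the same in $H$ and in $K$: such an element of $H$ lies in $G$, and if $\sigma\lambda\in H$ with $\sigma$ of $p$-power order, then $\sigma$ is a power of $\sigma^m=(\sigma\lambda)^m$.

Let $\sigma\neq\id$ be such an element, let $Q\in\Omega$ be its fixed point, and let $\pi$ be a local parameter of $\X$ below $Q$. By Hensel's lemma, $\pi=u^m$ for a local parameter $u$ of the completion at $Q$. The function $\sigma^*u/u$ has value $1$ at $Q$, and $p\nmid m$. Therefore
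$$
\iota_Q(\sigma)-1=v_Q\big((\sigma^*u/u)^m-1\big)=v_Q(\sigma^*\pi/\pi-1)=m\,b(\sigma).
$$
Summing over $\sigma$ proves the lemma.
\end{proof}

The case $H=G$ of this lemma determines the ramification at all other points.

\begin{proposition}\label{prop:fixed}
There is an injective homomorphism $\rho:C_m\to G$ with the following property. An automorphism $\sigma\lambda\neq\id$ fixes exactly $m$ points outside $\Omega$ if $\sigma$ is conjugate to $\rho(\lambda)$ in $G$, and none otherwise.
\end{proposition}

\begin{proof}
As $G$ is transitive on $\Omega$, Burnside's lemma gives $f(G)=|G|-\nu$. By (F3), the jumps in one stabilizer $G_P$ add up to $(q-1)(q+2q_0+1)$ if $p=2$, and to $(q-1)(q+1)(q+3q_0+1)$ if $p=3$. By \eqref{eq:nu}, this is $(q-1)\nu/m$ in both cases. Each nontrivial element of $p$-power order lies in exactly one of the $\nu$ stabilizers, so
$$m\,b(G)=\nu^2(q-1)=|G|+\nu(q-1).$$
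For $H=G$ the contribution of $\Omega$ is therefore $2|G|+\nu(q-2)$, and \eqref{eq:RH} becomes
$$
0=2g_G|G|+\sum_{Q\notin\Omega}\ \sum_{\sigma\in G\setminus\{\id\}}\iota_Q(\sigma).
$$
All terms are nonnegative. Hence $\tX/G\cong\mathbb P^1$, and $G$ acts freely outside $\Omega$.

The cyclic group $C_m$ acts faithfully on the line $\tX/G$. Its order is prime to $p$, so in a suitable coordinate it acts through multiplication by the $m$-th roots of unity. Thus it fixes two points and acts freely on the rest. One of the two is the orbit $\Omega$. Let $GQ_0$ be the other.

The group $G$ is simply transitive on $GQ_0$. So for each $\lambda\in C_m$ there is a unique $\rho(\lambda)\in G$ such that $\rho(\lambda)\lambda$ fixes $Q_0$. The graph of $\rho$ is the stabilizer of $Q_0$, hence $\rho$ is a homomorphism. It is injective because $C_m$ acts freely outside $\Omega$.

For $\lambda=\id$ the assertion is the freeness of the action of $G$. For $\lambda\ne\id$, a fixed point of $\sigma\lambda$ outside $\Omega$ lies above a fixed point of $\lambda$ on the line, so it equals $\gamma Q_0$ for a unique $\gamma\in G$. Now $\sigma\lambda$ fixes $\gamma Q_0$ if and only if $\gamma^{-1}\sigma\gamma=\rho(\lambda)$. The set of such $\gamma$ is empty or a coset of the centralizer of $\rho(\lambda)$, which has order $m$ by (F4).
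\end{proof}

We fix $\rho$ and take $\Sigma_-=\rho(C_m)$. We can now give the genus of every Galois subcover.

\begin{theorem}\label{thm:genus}
Let $H=H(K,n,\chi)$ be any subgroup of $\Aut(\tX)$. Let $e(H)$ be the number of $\sigma\lambda\in H\setminus\{\id\}$ such that $\sigma$ is conjugate to $\rho(\lambda)$ in $G$. Then
\begin{equation}\label{eq:genus}
g_H=1+\frac{\nu(q-n-1)-nf(K)-m\,b(K)-m\,e(H)}{2n|K|}.
\end{equation}
For non-skew subgroups one has
\begin{equation}\label{eq:e}
e(K\times C_n)=2p\cdot|\{\sigma\in K\setminus\{\id\} : \sigma^n=\id\}|.
\end{equation}
\end{theorem}

\begin{proof}
The elements counted by $e(H)$ have order dividing $m$, which is prime to $p$. By Proposition \ref{prop:fixed}, the points outside $\Omega$ thus contribute $m\,e(H)$ to the sum in \eqref{eq:RH}. Together with Lemma \ref{lem:omega} this gives \eqref{eq:genus}. By (F4), an element $\sigma\ne\id$ has $2p$ conjugates in $\rho(C_n)$ if $\sigma^n=\id$, and none otherwise. This gives \eqref{eq:e}.
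\end{proof}

To complete the classification, we determine which groups $K$ admit a nontrivial $\chi$.

\begin{theorem}\label{thm:skew}
Let $H(K,n,\chi)$ be skew. Then, up to conjugation, either $K\subseteq\Sigma_-$, or $p=3$, $7\mid m$ and $K=H_{56}$.
\end{theorem}

\begin{proof}
The image of $\chi$ is a nontrivial cyclic quotient of $K$ whose order divides $m$. We go through (F5). In case (a), $|K|$ is prime to $m$ by \eqref{eq:coprime}. In case (b), $K$ is perfect, or $p=3$ and its commutator subgroup has index $3$. So neither case occurs.

In case (c), suppose that $K\not\subseteq\Sigma_-$. Then some element of $K$ acts on $\Sigma_-$ by $\sigma\mapsto\sigma^{q^d}$ with $0<d<2p$. For $\sigma\in K\cap\Sigma_-$ we get $\chi(\sigma)^{q^d}=\chi(\sigma)$, so $\chi(\sigma)$ is trivial by \eqref{eq:coprime}. The index of $K\cap\Sigma_-$ in $K$ divides $2p$, so $\chi$ is trivial, a contradiction.

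In case (d), the image of $\chi$ has order $\gcd(168,m)=7$, and $\chi$ factors through $KV/V$. The group $N_2/V$ is nonabelian of order $21$ and has no quotient of order $7$. Hence $|KV/V|=7$ and $K\subseteq H_{56}$. An element of order $7$ permutes the involutions of $V$ transitively. So either $K=H_{56}$, or $|K|=7$ and $K$ has a conjugate in $\Sigma_-$ by (F4).
\end{proof}

\section{Genera of the remaining Galois subcovers}

The subgroups $K\times C_n$ are all covered by \eqref{eq:genus} and \eqref{eq:e}. Their genera are written out in \cite{GMQZ}, apart from some cases with $K\subseteq B_0$, $K\subseteq N_2$ or $K\cong\PSL(2,8)$. We now evaluate \eqref{eq:genus} for these three kinds of $K$, and for the two kinds of skew subgroups in Theorem \ref{thm:skew}. This yields every genus formula of \cite{BLM}.

\subsection{Subgroups of $N_-\times C_m$}

By Theorem \ref{thm:skew}, the skew subgroups of $N_-\times C_m$ lie in $\Sigma_-\times C_m$. Let $\tau$ generate $C_m$ and put $\sigma=\rho(\tau)$. A subgroup $H\subseteq\Sigma_-\times C_m$ corresponds to the lattice $\{(i,j) : \sigma^i\tau^j\in H\}$, which lies between $m\Z^2$ and $\Z^2$. The Hermite normal form of this lattice gives a unique expression
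$$
H=\langle\sigma^{n_1}\tau^a,\tau^{n_2}\rangle,\qquad n_1\mid m,\quad n_2\mid m,\quad 0\le a<n_2,\quad n_1n_2\mid am,
$$
with $n_1,n_2>0$. The divisibility conditions say that the lattice with basis $(n_1,a)$, $(0,n_2)$ contains $m\Z^2$. The following statement comprises \cite[Theorems 2.11 and 3.10]{BLM}, where the greatest common divisors appear as products of prime powers.

\begin{theorem}\label{thm:singer}
For $H$ as above, $|H|=m^2/(n_1n_2)$ and $g_H=1+\dfrac{\nu(q-2)-\Delta_H}{2|H|}$, where
$$
\Delta_H=\Big(\frac m{n_2}-1\Big)\nu+m\sum_{d=0}^{2p-1}\Big(\frac{m\gcd(n_1q^d-a,\,n_2)}{n_1n_2}-1\Big).
$$
\end{theorem}

\begin{proof}
Here $|K|=m/n_1$, $n=m/n_2$ and $f(K)=b(K)=0$. For $0\le d<2p$ consider the homomorphism
$$\psi_d:H\to\Z/m\Z,\qquad \sigma^i\tau^j\mapsto iq^d-j.$$
By (F4), a nontrivial element of $H$ is counted by $e(H)$ if and only if it lies in $\ker\psi_d$ for some $d$, and this $d$ is then unique. So $e(H)=\sum_d(|\ker\psi_d|-1)$. The image of $\psi_d$ is generated by $n_1q^d-a$ and $n_2$, whence $|\ker\psi_d|=|H|\gcd(n_1q^d-a,n_2)/m$. Now apply \eqref{eq:genus}.
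\end{proof}

For example, $H=\langle\sigma\tau\rangle$ gives genus $38$ for $q=8$ and genus $12942$ for $q=27$, two of the values found in \cite{BLM}.

\subsection{Subgroups of $B_0\times C_m$}

Let $p=2$. Since $|B_0|$ is prime to $m$, every subgroup of $B_0\times C_m$ has the form $K\times C_n$. Here $K$ is cyclic of order $d$ or dihedral of order $2d$, for some $d\mid q-1$. We recover \cite[Theorem 2.12]{BLM}.

\begin{theorem}
For $H=K\times C_n$ with $K$ cyclic of order $d\mid q-1$,
$$g_H=1+\frac{(q^2+1)(q-n-1)-2n(d-1)}{2dn}.$$
For $K$ dihedral of order $2d$ with $d\mid q-1$,
$$g_H=1+\frac{(q^2+1)(q-n-1)-n(3d-2)-md(2q_0+1)}{4dn}.$$
\end{theorem}

\begin{proof}
By \eqref{eq:e}, $e(H)=0$. The $d-1$ nontrivial elements of odd order have $f=2$ and $b=0$. In the dihedral case there are also $d$ involutions, with $f=1$ and $b=2q_0+1$. Substitute in \eqref{eq:genus}.
\end{proof}

\subsection{Subgroups of $\Ree(3)\times C_m$}

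Let $p=3$. We begin with the non-skew subgroups. The next statement contains \cite[Theorems 3.11 and 3.12]{BLM}.

\begin{theorem}\label{thm:small}
Let $H=K\times C_n$, where $K\subseteq N_2$ or $K\cong\PSL(2,8)$. Then
$$
g_H=1+\frac{(q^3+1)(q-n-1)-nf(K)-m\,b(K)-mc\,(\gcd(7,n)-1)}{2n|K|},
$$
where $c$ is the number of elements of order $7$ in $K$. The values are as follows.
$$
\begin{array}{llll}
\hline
|K| & f(K) & b(K) & c\\
\hline
1,2,4,8 & (|K|-1)(q+1) & 0 & 0\\
3 & 2 & 2(3q_0+1) & 0\\
6 & q+5 & 2(3q_0+1) & 0\\
12 & 3q+11 & 8(3q_0+1) & 0\\
24 & 7q+23 & 8(3q_0+1) & 0\\
7 & 0 & 0 & 6\\
21 & 14 & 14(3q_0+1) & 6\\
56 & 7q+7 & 0 & 48\\
168 & 7q+119 & 56(3q_0+1) & 48\\
504 & 63q+287 & 56(q+3q_0+4) & 216\\
\hline
\end{array}
$$
\end{theorem}

\begin{proof}
Since $n$ is prime to $6$, equation \eqref{eq:e} gives $e(H)=c\,(\gcd(7,n)-1)$. It remains to verify the table. As $q$ is an odd power of $3$, we have $7\nmid q-1$, so elements of order $7$ have $f=0$.

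The group $\PSL(2,8)$ is partitioned by $9$ elementary abelian subgroups of order $8$, $36$ cyclic subgroups of order $7$ and $28$ cyclic subgroups of order $9$ \cite[Section II.8]{Hup}. So it has $63$, $216$, $168$ and $56$ elements of orders $2$, $7$, $9$ and $3$, respectively. Those of order $3$ are cubes, hence central. This gives the last row.

Now let $K\subseteq N_2$ and $W=K\cap V$. The involutions of $K$ are the nontrivial elements of $W$, and $K/W$ has order $1$, $3$, $7$ or $21$. If $7$ divides this order, then $W$ is trivial or equal to $V$, and $c=6|W|$.

The group $K/W$ has $2$ elements of order $3$ if its order is $3$, and $14$ if its order is $21$. Each of them is a coset $W\phi$ with $\ord(\phi)=3$. To study one such coset, we may conjugate in $N_2$ and assume that $\phi$ is $v\mapsto v^2$ or its inverse. Then $\phi$ commutes with the translation by $1$. Hence no element of order $3$ in $N_2$ is central. Identifying $V$ with $\F_8$, we have $(\beta\phi)^3=\Tr(\beta)$ for $\beta\in V$, where $\Tr$ is the trace to $\F_2$. The $\phi$-invariant subgroups of $V$ are $0$, $\F_2$, $\ker\Tr$ and $V$. So all elements of $W\phi$ have order $3$ if $|W|\in\{1,4\}$. If $|W|\in\{2,8\}$, half of them have order $3$ and half have order $6$. The other rows now follow from (F2) and (F3).
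\end{proof}

For $q=27$ and $n=1$, the rows $|K|=504$ and $|K|=56$ give the genera $445$ and $4393$ of \cite{BLM}.

Finally we treat the skew subgroups of $H_{56}\times C_m$, which exist only if $7\mid m$. This is \cite[Theorem 3.15]{BLM}. Let $r\in H_{56}$ have order $7$, and let $\tau$ generate $C_m$.

\begin{theorem}
Suppose that $7\mid m$. Up to conjugation, the skew subgroups of $H_{56}\times C_m$ are
$$H_{i,w}=\langle V,r\tau^{iw}\rangle\quad\text{and}\quad H'_{i,w}=\langle r\tau^{iw}\rangle,\qquad 1\le i\le6,\quad 7w\mid m.$$
Put $n=m/(7w)$, and let $\varepsilon=0$ if $7\mid n$ and $\varepsilon=1$ otherwise. Then
\begin{align*}
g_{H_{i,w}}&=1+\frac{w}{16m}\big((q^3+1)(q-n-1)-7n(q+1)-48\varepsilon m\big),\\
g_{H'_{i,w}}&=1+\frac{w}{2m}\big((q^3+1)(q-n-1)-6\varepsilon m\big).
\end{align*}
\end{theorem}

\begin{proof}
Let $H=H(K,n,\chi)$ be skew with $K\subseteq H_{56}$. Then $7$ divides $|K|$, so up to conjugation $K=H_{56}$ or $K=\langle r\rangle$. The map $\chi$ is trivial on $K\cap V$, and choosing it amounts to choosing an element $\chi(r)$ of order $7$ in $C_m/C_n$. Thus $m=7nw$ for an integer $w$, and $\chi(r)=\tau^{iw}C_n$ with $1\le i\le6$. Every prime factor of $m$ is $1$ modulo $6$, so $i$ is prime to $m$ and $(r\tau^{iw})^7$ generates $C_n$. This gives the stated groups.

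By (F4), all elements of order $7$ in $G$ are conjugate. So $e(H)$ counts the $\sigma\lambda\in H$ for which both $\sigma$ and $\lambda$ have order $7$. For each of the $c$ elements $\sigma\in K$ of order $7$, the coset $\chi(\sigma)$ has order $7$ in $C_m/C_n$. The natural map $C_7\to C_m/C_n$ is trivial if $7\mid n$ and injective otherwise. Hence $\chi(\sigma)$ contains exactly $\varepsilon$ elements of order $7$, and $e(H)=\varepsilon c$. The genera follow from \eqref{eq:genus} and the rows $|K|=56$ and $|K|=7$ of the table in Theorem \ref{thm:small}.
\end{proof}

\end{document}
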